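# A Sharp Attack-Budget Threshold for Network Inspection Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article considers the network inspection game of Dahan, Sela, and Amin, in which a defender randomizes the positions of $b_1$ detectors against $b_2$ simultaneous attacks. Those authors proved that the equilibrium detection rate $r$ does not depend on $b_2$ when $b_2$ is at most the size $m^*$ of a maximum set packing. We show that the correct threshold is $\max\{b_1/r,\,1/(1-r)\}$, where $r$ is the rate against a single attack. This threshold is never smaller than $m^*$, can be exponential in $b_1$ when $m^*=1$, and is best possible for every pair $(b_1,r)$. Below it, we describe all equilibria in terms of those of the single-attack game. The result is a special case of a theorem that allows imperfect detection and heterogeneous criticality. We also determine the best polynomial-time approximation ratio for the number of detectors needed to reach a detection rate $\alpha$. Unless P = NP, it is $\frac1\alpha\ln\frac1{1-\alpha}$.

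## 1. Introduction

Operators of water, gas, and power networks can watch only part of their assets at a time, so they move a small fleet of detectors on a random schedule. Designing the schedule seems to require knowing how many components an adversary can strike at once, which an operator can rarely estimate.

Dahan, Sela, and Amin (2022), henceforth DSA, showed that this estimate is sometimes unnecessary. Their Theorem 2 treats perfect detectors and equally critical components. It states that the equilibrium detection rate is the same for all attack budgets $b_2<m^*$, and that strategies that are optimal against one attack stay optimal in this range. They note that the theorem also holds at $b_2=m^*$ and can fail beyond it. However, $m^*$ is NP-hard to compute, and it can equal 1 in arbitrarily large networks.

In this article, we address the following question: *Up to how many simultaneous attacks does a schedule designed against one attack remain optimal?*

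### 1.1. Main Contributions

In Section 3, we answer this question. In the model of DSA, with single-attack detection rate $r\in(0,1)$, their conclusion holds for all

$$b_2\le K=\max\Big\{\frac{b_1}{r},\ \frac1{1-r}\Big\},\qquad\text{and}\qquad K\ge\max\big\{\tau^*,\ b_1+1,\ \exp(b_1/\tau^*)\big\}.$$

Here $\tau^*\ge m^*$ is the fractional set cover number, which is the value of a small linear program. For $b_2<K$, the equilibrium inspection strategies are *exactly* those of the single-attack game, and the equilibrium attack probabilities are exactly its rescaled ones (Theorem 1 and Corollary 1). For every $b_1$, every rational $r$, and every $b_2>K$, the conclusion fails in some network (Theorem 2).

Theorem 1 also covers arbitrary detection probabilities and criticality weights, the two extensions that DSA leave for future research. It requires one assumption, which cannot be dropped. Its threshold is always within one attack of the best possible for the parameters treated in Theorem 2.

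In Section 4, we turn to the problem of minimizing the number of detectors. We enlarge the range of $b_2$ in which it reduces to the single-attack case (Proposition 2). We then give a polynomial-time algorithm with the best possible approximation ratio (Theorem 3). The set cover solution of DSA requires solving an NP-hard problem and has an unbounded ratio (Section 5).

All proofs are given in the supplementary material.

### 1.2. Related Work

The closest work is DSA. Their proof already moves a detector of least value to a heavily attacked component, a move familiar from local search for submodular functions (Nemhauser et al. 1978). They use it to redistribute probability until *some* equilibrium attack distribution is bounded by $1/m^*$. We apply the move to a positioning supplied by complementary slackness. This bounds *every* equilibrium attack distribution, in terms of the value of the game.

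Later work enriched the model. Milošević et al. (2023) introduce criticality levels against a single attack. McCann and Dahan (2023) and Bahamondes and Dahan (2024a) solve games with imperfect detection when the monitoring sets are disjoint. Bahamondes and Dahan (2024b) allow overlapping sets and develop exact and approximate algorithms for a given attack budget. To our knowledge, the range $b_2\le m^*$ has not been enlarged for general monitoring sets, and no such range was known with imperfect detection and overlapping sets.

For a fixed number of detectors, approximation of randomized max-min coverage is well studied (Krause et al. 2011, Becker et al. 2020). Theorem 3 concerns the number of detectors instead. Its proof adapts two standard ideas: sampling from a fractional cover (see Young 1995), and iterating a partial cover to obtain hardness (Feige 1998).

## 2. Problem Description

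### 2.1. Defender and Attacker Models

Let $\mathcal V$ be a finite set of nodes and $\mathcal E$ a finite set of components. Component $e$ has a weight $w_e\in(0,1]$. A detector at node $i$ detects an attack on $e$ with probability $p_{ie}\in[0,1]$, independently of the other detectors. When detectors occupy $S\subseteq\mathcal V$, an attack on $e$ causes the expected loss

$$\ell_e(S):=w_e\prod_{i\in S}(1-p_{ie}).$$

We assume that every component can be detected from some node, that is,

$$\lambda:=\min_{e\in\mathcal E}\max_{i\in\mathcal V}p_{ie}>0.$$

Given positive integers $b_1$ and $b_2$, the defender chooses a positioning in $\mathcal A_1:=\{S\subseteq\mathcal V:|S|\le b_1\}$. The attacker chooses a plan in $\mathcal A_2:=\{T\subseteq\mathcal E:|T|\le b_2\}$. For mixed strategies $\sigma^1\in\Delta(\mathcal A_1)$ and $\sigma^2\in\Delta(\mathcal A_2)$, let

$$q_e(\sigma^1):=\mathbb E_{\sigma^1}[\ell_e(S)],\qquad y_e(\sigma^2):=\mathbb P_{\sigma^2}(e\in T).$$

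The expected total loss is $U(\sigma^1,\sigma^2):=\sum_e y_e(\sigma^2)\,q_e(\sigma^1)$.

The *base model*, which is the model of DSA, has $w_e=1$ and $p_{ie}\in\{0,1\}$. In it, node $i$ *monitors* the set $\mathcal C_i:=\{e:p_{ie}=1\}$, and $\mathcal C_S:=\bigcup_{i\in S}\mathcal C_i$.

### 2.2. Network Inspection Problem

In the base model, the *expected detection rate* is $r(\sigma^1,\sigma^2):=\mathbb E\big[|\mathcal C_S\cap T|/|T|\big]$, where the ratio is 1 if $T=\emptyset$. Given a target $\alpha\in(0,1)$, the inspection problem is

$$(\mathcal P):\quad\min_{b_1,\ \sigma^1\in\Delta(\mathcal A_1)} b_1\quad\text{s.t.}\quad r(\sigma^1,\sigma^2)\ge\alpha\quad\forall\,\sigma^2\in\arg\max U(\sigma^1,\cdot).$$

Its optimal value is denoted by $b_1^*$.

## 3. Game-Theoretic Analysis

### 3.1. Zero-Sum Game

Let $\Gamma(b_1,b_2)$ be the zero-sum game in which the defender minimizes $U$, and let $U^*(b_1,b_2)$ be its value. Its Nash equilibria are the pairs of optimal strategies. We fix $b_1$ and write

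$$u:=U^*(b_1,1)=\min_{\sigma^1}\max_e q_e(\sigma^1).$$

One detector placed uniformly at random shows that $u<1$. When all weights are 1, we write $r^*_{b_1}:=1-u$. Our standing assumption is

$$u>1-\lambda.\tag{A}$$

With unit weights, (A) says that the equilibrium detection rate is below what a well-placed detector achieves on any one component.

For $\rho\in\mathbb R_+^{\mathcal E}$, let $L_\rho(S):=\sum_e\rho_e\ell_e(S)$. Since $u>0$, the empty plan is not played in any equilibrium of $\Gamma(b_1,1)$. The sets of equilibrium inspection and attack strategies of that game are therefore

$$\mathcal X:=\{\sigma^1: q_e(\sigma^1)\le u\ \ \forall e\},\qquad \mathcal R:=\{\rho\in\Delta(\mathcal E): L_\rho(S)\ge u\ \ \forall S\in\mathcal A_1\}.$$

Let $\theta\in[u,1]$ be the smallest of the losses $\ell_e(S)$, with $e\in\mathcal E$ and $S\in\mathcal A_1$, that is at least $u$. Our threshold is

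$$K:=\max\Big\{\frac{\lambda\,(1+(b_1-1)\theta)}{1-u},\ \frac{\theta}{u}\Big\}.\tag{1}$$

### 3.2. Set Cover and Set Packing Problems

Consider the base model. Let $n^*$ be the minimum size of a set $S$ with $\mathcal C_S=\mathcal E$. Let $m^*$ be the maximum size of a set of components that meets each $\mathcal C_i$ at most once. The linear relaxations of these problems are dual, with common value

$$\tau^*:=\min\Big\{\sum_i x_i: x\ge0,\ \sum_{i:\,e\in\mathcal C_i}x_i\ge1\ \forall e\Big\}=\max\Big\{\sum_e\mu_e:\mu\ge0,\ \sum_{e\in\mathcal C_i}\mu_e\le1\ \forall i\Big\}.$$

Thus $m^*\le\tau^*\le n^*$. In the base model, $\lambda=1$, and (A) is equivalent to $b_1<n^*$. We will use the following standard bounds.

**Lemma 1.** *In the base model, $1-(1-1/\tau^*)^{b_1}\le r^*_{b_1}\le b_1/\tau^*$.*

### 3.3. Equilibrium Analysis of Game $\Gamma(b_1,b_2)$

The analysis has three steps. We bound the attack probabilities of the single-attack game, transfer its equilibria to larger budgets, and show that the resulting range cannot be extended.

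**Step 1: Attack probabilities in the single-attack game.**

**Proposition 1.** *Under (A), every $\rho\in\mathcal R$ satisfies $\rho_e\le1/K$ for all $e\in\mathcal E$.*

The idea is simplest in the base model. If $\rho_e>0$, complementary slackness gives a best response $S$ to $\rho$ that misses $e$. Each of the $b_1$ detectors in $S$ must be the sole monitor of attack probability at least $\rho_e$, or it would be better moved to monitor $e$. Hence $b_1\rho_e\le r^*_{b_1}$. Since $S$ misses $e$, we also have $\rho_e\le1-r^*_{b_1}$.

**Step 2: Equilibrium properties.** By Proposition 1, the vector $b_2\rho$ is a valid vector of attack probabilities whenever $b_2\le K$. This leads to the main result.

**Theorem 1.** *Assume (A). For every $b_2$,*

$$u\min\{b_2,K\}\le U^*(b_1,b_2)\le u\,b_2.\tag{2}$$

*If $b_2\le K$, then $U^*(b_1,b_2)=ub_2$, and $\Gamma(b_1,b_2)$ has the following properties.*

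1. *Every strategy in $\mathcal X$ is an equilibrium inspection strategy. If $b_2<K$, there are no others.*
2. *A strategy $\sigma^2$ is an equilibrium attack strategy if and only if $y(\sigma^2)\in b_2\mathcal R$. Every vector in $b_2\mathcal R$ arises in this way.*
3. *In every equilibrium, $|S|=b_1$ and $|T|=b_2$ with probability one.*

**Corollary 1.** *In the base model with $b_1<n^*$,*

$$K=\max\Big\{\frac{b_1}{r^*_{b_1}},\ \frac1{1-r^*_{b_1}}\Big\}\ \ge\ \max\big\{\tau^*,\ b_1+1,\ \exp(b_1/\tau^*)\big\}\ \ge\ m^*.$$

*For every $b_2\le K$, all equilibria of $\Gamma(b_1,b_2)$ have expected detection rate $r^*_{b_1}$.*

Together, these two results contain Theorem 2 of DSA and extend the full use of resources in their Theorem 1. They also have a simple reading. The attack budget is irrelevant as long as the single-attack strategy is expected to detect at most $b_1$ attacks, or to miss at most one.

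Table 1 specializes (1) to other models. Each row follows by inspecting the possible values of $\ell_e(S)$, and the last row uses only $\theta\ge u$.

**Table 1.** Ranges covered by Theorem 1. In the last two rows, $r=r^*_{b_1}$.

| Model | Assumption (A) | Sufficient bound on $b_2$ |
|---|---|---|
| Perfect detection, arbitrary weights | $b_1<n^*$ | $\max\{\frac{1+(b_1-1)\theta}{1-u},\frac\theta u\}$ with $\theta=\min\{w_e:w_e\ge u\}$ |
| Unit weights, $p_{ie}\in\{0,\lambda\}$ | $r<\lambda$ | $\max\{\lambda b_1/r,\ 1/(1-r)\}$ |
| Unit weights, arbitrary $p_{ie}$ | $r<\lambda$ | $\lambda\,(1+b_1(1-r)/r)$ |

Assumption (A) cannot be dropped. Take $b_1$ nodes and $b_1$ unit-weight components, with $p_{11}=\lambda<1$, $p_{ii}=1$ for $i\ge2$, and all other probabilities zero. Then $U^*(b_1,b_2)=1-\lambda$ for every $b_2$, although (1) is at least $1+(b_1-1)(1-\lambda)$.

**Step 3: Sharpness of the threshold.**

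**Theorem 2.** *Let $b_1\ge1$, and let $\lambda,u,\theta$ be rational with $0<\lambda\le1$ and $1-\lambda<u<\theta\le1$. Define $K$ by (1), and let*

$$K':=\max\Big\{\frac{1-\theta+\lambda b_1\theta}{1-u},\ \frac\theta u\Big\}.$$

*Then $K\le K'<K+1$, and $K'=K$ if $\lambda=1$ or $\theta=1$.*

*For every integer $b_2>K'$, there is a model with these parameters and $|\mathcal E|\ge b_2$ in which $U^*(b_1,b_2)<ub_2$, and in which no strategy in $\mathcal X$ is an equilibrium inspection strategy of $\Gamma(b_1,b_2)$. If $\lambda=\theta=1$, it is a base model.*

In particular, the range in Corollary 1 cannot be enlarged for any $b_1$ and any rational detection rate in $(0,1)$.

## 4. Solution of the Network Inspection Problem

This section concerns the base model. Let $B:=\min\{b_1:r^*_{b_1}\ge\alpha\}$.

### 4.1. Reduction to a Single Attack

**Proposition 2.** *For every $b_2$, the budget $B$ together with any equilibrium inspection strategy of $\Gamma(B,1)$ is feasible for $(\mathcal P)$. This solution is optimal if*

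$$b_2\le\max\Big\{\tau^*,\ B,\ \frac{B-1}{\alpha}\Big\}\qquad\text{or}\qquad b_2<\frac1{1-\alpha}.\tag{3}$$

For example, a defender who targets a rate of 0.99 can ignore the attack budget up to 99 attacks in every network.

### 4.2. Staged Procedure

For a family $\mathcal I$ of positionings, the restricted master problem of DSA is

$$(M_{\mathcal I}):\quad\min\ z\quad\text{s.t.}\quad\sum_{S\in\mathcal I:\,e\notin\mathcal C_S}\sigma^1_S\le z\ \ \forall e\in\mathcal E,\qquad\sigma^1\in\Delta(\mathcal I).$$

DSA generate its columns by solving an integer program. We instead add one detector at a time.

> **Staged Procedure.** Start with $b=0$, $z=1$, and $\sigma^1$ the point mass on $\emptyset$. While $z>1-\alpha$:
>
> 1. Set $\mathcal I\leftarrow\{S\cup\{i\}:S\in\operatorname{supp}(\sigma^1),\ i\in\mathcal V\}$ and $b\leftarrow b+1$.
> 2. Let $(\sigma^1,z)$ be an optimal vertex of $(M_{\mathcal I})$.
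>
> Output $(b,\sigma^1)$.

**Theorem 3.** *Fix a rational $\alpha\in(0,1)$, and let $c(\alpha):=\frac1\alpha\ln\frac1{1-\alpha}$.*

1. *The Staged Procedure runs in polynomial time. Its output is feasible for $(\mathcal P)$ for every $b_2$, and satisfies $|\operatorname{supp}(\sigma^1)|\le|\mathcal E|$ and $b\le\lceil c(\alpha)B\rceil$. Under (3), $b\le\lceil c(\alpha)b_1^*\rceil$.*
2. *Let $c'<c(\alpha)$ and $d$ be constants. Unless P = NP, no polynomial-time algorithm always outputs an explicitly listed feasible solution of $(\mathcal P)$ with at most $c'b_1^*+d$ detectors, even for $b_2=1$.*

For the target $\alpha=0.75$ used by DSA, $c(\alpha)<1.85$.

## 5. Illustrative Examples

Let $\mathcal V=\{1,\dots,2h-1\}$ with $h\ge3$. Let $\mathcal E$ consist of the $h$-subsets of $\mathcal V$, and let node $i$ monitor the subsets that contain it. Any two components share a node, so $m^*=1$ and the theorem of DSA covers only $b_2=1$. Also, $n^*=h$. For $b_1<h$, uniform play by both players is an equilibrium, with

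$$u=\binom{2h-1-b_1}{h}\Big/\binom{2h-1}{h}<2^{-b_1}.$$

Corollary 1 therefore covers all $b_2\le2^{b_1}$, and all $b_2\le|\mathcal E|$ when $b_1=h-1$. For $\alpha=0.75$, two detectors suffice, whereas the set cover solution uses $\lceil\alpha n^*\rceil=\lceil3h/4\rceil$.

The gain is small when $m^*$ is close to $n^*$ and the detection rate is moderate, as in the water networks studied by DSA. For their network ky13, the reported values $b_1=22$ and $r^*_{b_1}=0.7582$ extend the range from $b_2\le28$ to $b_2\le29$.

## 6. Final Remarks

In this article, we identified the largest range of attack budgets, as a function of the number of detectors and the detection rate, over which single-attack inspection strategies are always optimal. The same argument handles imperfect detection and criticality weights. We also settled the approximability of the inspection problem in the base model.

Three questions remain. The first is to close the gap, smaller than one, between $K$ and $K'$ when $\lambda<1$ and $\theta<1$. The second is to extend Theorem 3 to imperfect detection. The third is to evaluate the Staged Procedure on real networks, since we have not tested it computationally.

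# Supplementary Material

## EC.1. Preliminary Results

The first lemma is known (DSA; Bahamondes and Dahan 2024a). We recall a proof by systematic sampling (Madow 1949).

**Lemma EC.1.** *If $y\in[0,1]^{\mathcal E}$ and $\sum_e y_e\le b_2$, then $y=y(\sigma^2)$ for some $\sigma^2\in\Delta(\mathcal A_2)$.*

*Proof.* Place half-open intervals of lengths $y_e$ end to end inside $[0,b_2)$. Draw $\xi$ uniformly from $[0,1)$. Attack $e$ if its interval contains one of $\xi,\xi+1,\dots,\xi+b_2-1$. At most $b_2$ components are attacked, and $e$ is attacked with probability $y_e$. ∎

**Lemma EC.2.** *For all $e\in\mathcal E$ and $S\subseteq\mathcal V$,*

$$\sum_{i\in S}\ell_e(S\setminus\{i\})\le(|S|-1)\,\ell_e(S)+w_e.$$

*Proof.* The difference $\ell_e(S\setminus\{i\})-\ell_e(S)$ is $w_e$ times the probability that $i$ is the only node of $S$ to detect an attack on $e$. These events are disjoint, and each implies detection. The differences therefore sum to at most $w_e-\ell_e(S)$. ∎

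**Lemma EC.3.** *Assume (A). Let $\rho\in\mathcal R$, and let $S\in\mathcal A_1$ satisfy $L_\rho(S)=u$. Let $e$ satisfy $\rho_e>0$ and $\ell_e(S)\ge u$. Then $|S|=b_1$ and $\rho_e\le1/K$.*

*Proof.* By the definition of $\theta$, we have $\ell_e(S)\ge\theta$. Hence $u=L_\rho(S)\ge\rho_e\theta$, which gives $\rho_e\le u/\theta$.

Choose a node $j$ with $p_{je}\ge\lambda$. If $j\in S$, then $\ell_e(S)\le1-\lambda<u$, a contradiction. Thus $j\notin S$.

Let $\gamma\in\mathbb R_+^{\mathcal E}$ agree with $\rho$, except that $\gamma_e=(1-\lambda)\rho_e$. Adding $j$ to a subset of $S$ multiplies $\ell_e$ by at most $1-\lambda$ and increases no other loss. Therefore

$$L_\rho(A\cup\{j\})\le L_\gamma(A)\qquad\forall A\subseteq S.\tag{EC.1}$$

Moreover,

$$L_\gamma(S)\le u-\lambda\rho_e\theta,\qquad\sum_{f\in\mathcal E}\gamma_fw_f\le\sum_{f\in\mathcal E}\gamma_f=1-\lambda\rho_e.\tag{EC.2}$$

If $|S|<b_1$, then $S\cup\{j\}\in\mathcal A_1$, and (EC.1) and (EC.2) give $L_\rho(S\cup\{j\})<u$. This contradicts $\rho\in\mathcal R$, so $|S|=b_1$.

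For each $i\in S$, the set $(S\setminus\{i\})\cup\{j\}$ belongs to $\mathcal A_1$. By (EC.1), $u\le L_\gamma(S\setminus\{i\})$. Summing over $i$ and applying Lemma EC.2 and then (EC.2), we obtain

$$b_1u\le(b_1-1)L_\gamma(S)+\sum_f\gamma_fw_f\le(b_1-1)(u-\lambda\rho_e\theta)+1-\lambda\rho_e.$$

This rearranges to $\lambda\rho_e(1+(b_1-1)\theta)\le1-u$. Together with $\rho_e\le u/\theta$, it gives $\rho_e\le1/K$. ∎

## EC.2. Proofs of Section 3

**Proof of Lemma 1.** Let $x$ and $\mu$ be optimal in the two programs that define $\tau^*$. A node drawn from $x/\tau^*$ monitors any given component with probability at least $1/\tau^*$. Taking $b_1$ independent draws proves the lower bound. Against the attack distribution $\mu/\tau^*$, each node detects the attack with probability at most $1/\tau^*$. A union bound proves the upper bound. ∎

**Proof of Proposition 1.** Let $\rho\in\mathcal R$ and $\sigma^1\in\mathcal X$. Then

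$$u\le\mathbb E_{\sigma^1}[L_\rho(S)]=\sum_e\rho_eq_e(\sigma^1)\le u.$$

Hence $L_\rho(S)=u$ for all $S\in\operatorname{supp}(\sigma^1)$, and $q_e(\sigma^1)=u$ whenever $\rho_e>0$. For such an $e$, some $S\in\operatorname{supp}(\sigma^1)$ has $\ell_e(S)\ge u$. Lemma EC.3 gives $\rho_e\le1/K$. ∎

**Proof of Theorem 1.** A strategy in $\mathcal X$ concedes at most $u$ per attack, which proves the upper bound in (2). For $\rho\in\mathcal R$, Proposition 1 and Lemma EC.1 give an attack strategy with attack probabilities $\min\{b_2,K\}\rho$. It earns at least $u\min\{b_2,K\}$ against every positioning, which proves the lower bound.

Now let $b_2\le K$. Then $U^*(b_1,b_2)=ub_2$, every strategy in $\mathcal X$ is optimal, and every vector in $b_2\mathcal R$ can be realized.

*Part 2.* A strategy $\sigma^2$ is optimal if and only if the vector $\rho:=y(\sigma^2)/b_2$ satisfies $L_\rho(S)\ge u$ for all $S\in\mathcal A_1$. This holds if $\rho\in\mathcal R$. Conversely, if it holds, averaging over a strategy in $\mathcal X$ gives $u\le u\sum_e\rho_e$. Since $\sum_e\rho_e\le1$, the sum equals 1, and $\rho\in\mathcal R$.

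*Part 1.* It remains to treat the converse. Let $b_2<K$, let $\sigma^1$ be optimal, and fix $\rho\in\mathcal R$. By Part 2, $\sum_e\rho_eq_e(\sigma^1)=u$, so some $e$ has $\rho_e>0$ and $q_e(\sigma^1)\le u$.

Suppose that $q_f(\sigma^1)>u$ for some $f$. Since $b_2\rho_f\le b_2/K<1$, we can move a small mass from $e$ to $f$ in the vector $b_2\rho$ and still apply Lemma EC.1. The resulting attack earns more than $ub_2$ against $\sigma^1$, a contradiction. Hence $\sigma^1\in\mathcal X$.

*Part 3.* By Part 2, an optimal attack strategy has $\mathbb E|T|=b_2$, so $|T|=b_2$ with probability one. Let $S$ be in the support of an optimal inspection strategy, and fix $\rho\in\mathcal R$. Then $S$ is a best response to the attack probabilities $b_2\rho$, so $L_\rho(S)=u$. Some $e$ with $\rho_e>0$ therefore has $\ell_e(S)\ge u$, and Lemma EC.3 gives $|S|=b_1$. ∎

**Proof of Corollary 1.** In the base model, all losses are 0 or 1. Thus $\lambda=\theta=1$, and (1) takes the stated form. Write $r=r^*_{b_1}$. Lemma 1 gives $b_1/r\ge\tau^*$ and $1-r\le\exp(-b_1/\tau^*)$. Adding $b_1\le Kr$ and $1\le K(1-r)$ gives $K\ge b_1+1$. Finally, $|T|=b_2$ in every equilibrium, so the detection rate is $1-U^*(b_1,b_2)/b_2=r$. ∎

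**Proof of Theorem 2.** The first terms in the maxima defining $K'$ and $K$ differ by $(1-\lambda)(1-\theta)/(1-u)$. This number lies in $[0,1)$ and vanishes if $\lambda=1$ or $\theta=1$, which proves the first claim.

*Parameters.* Let $\pi:=1/K'$, so that $0<\pi\le u/\theta<1$. Define

$$s_0:=\frac{u-\pi\theta}{1-\pi}\ge0,\qquad\delta:=\frac{\pi\theta\lambda}{1-\pi}>0,\qquad s_1:=s_0+\delta.$$

Then

$$\pi\theta+(1-\pi)s_0=u=\pi\theta(1-\lambda)+(1-\pi)s_1,\tag{EC.3}$$

and $s_0<u$ because $\theta>u$. The inequality $s_0+b_1\delta\le1$ is equivalent to $\pi(1-\theta+\lambda b_1\theta)\le1-u$. By the definition of $K'$, it holds, and either it is an equality or $s_0=0$. Set

$$a:=\begin{cases}\delta&\text{if }s_0+b_1\delta=1&\text{(Case A)},\\ (1-\delta)/(b_1-1)&\text{if }s_0+b_1\delta<1\text{ and }b_1\ge2&\text{(Case B)},\\ 1&\text{if }s_0+b_1\delta<1\text{ and }b_1=1&\text{(Case C)}.\end{cases}$$

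In each case, $a\in(0,1]$ is rational.

*Construction.* Choose $N\ge b_2$ such that $aN$ and $\delta N$ are integers. The components are $e_0$, of weight $\theta$, and a set $Z$ of $N$ components of weight 1. For each subset of $Z$ of size $aN$, there is a node that monitors exactly that subset, with probability 1. The remaining nodes are called *special*.

- In Cases A and B, there is one special node. It monitors only $e_0$, with probability $\lambda$.
- In Case C, there is a special node for each subset of $Z$ of size $(1-\delta)N$. It monitors that subset with probability 1, and $e_0$ with probability $\lambda$.

A positioning contains at most one special node. Among positionings without one, the smallest unmonitored fraction of $Z$ is $s_0$. Among positionings with one, it is $s_1$. Indeed:

- In Case A, $1-b_1a=s_0$ and $1-(b_1-1)a=s_1$.
- In Case B, $s_0=0$, $b_1a>1$, and $1-(b_1-1)a=\delta=s_1$.
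- In Case C, $s_0=0$, and the claim is immediate.

Apply a uniformly random permutation of $Z$ to a positioning that attains each minimum. This gives a strategy $\sigma_0$ with expected loss $\theta$ on $e_0$ and $s_0$ on each component of $Z$. It also gives a strategy $\sigma_1$ with respective losses $\theta(1-\lambda)$ and $s_1$.

*The single-attack game.* Let $\rho$ put mass $\pi$ on $e_0$ and spread the rest uniformly over $Z$. By (EC.3), $L_\rho(S)\ge u$ for all $S\in\mathcal A_1$. Since $\theta(1-\lambda)<u<\theta$, some mixture of $\sigma_0$ and $\sigma_1$ has loss $u$ on $e_0$. By (EC.3), it also has loss $u$ on each component of $Z$. Thus $U^*(b_1,1)=u$ and $\rho\in\mathcal R$.

Every loss $\ell_e(S)$ lies in $\{0,\theta(1-\lambda),\theta,1\}$, and $\ell_{e_0}(\emptyset)=\theta$. The model therefore has the prescribed parameters $\lambda$, $u$, and $\theta$. It is a base model when $\lambda=\theta=1$.

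*The game with $b_2$ attacks.* Since $\rho$ has full support, every strategy in $\mathcal X$ has $q_e=u$ for all $e$, and so concedes exactly $ub_2$. By (EC.3) and $b_2\pi>1$, the strategy $\sigma_0$ concedes only

$$\theta+(b_2-1)s_0=ub_2-(b_2\pi-1)(\theta-s_0)<ub_2.\qquad∎$$

## EC.3. Proofs of Section 4

**Proof of Proposition 2.** The detection rate against a nonempty plan is the average of the probabilities with which its components are monitored. An equilibrium strategy of $\Gamma(B,1)$ monitors each component with probability at least $\alpha$, so it is feasible for every $b_2$.

Assume (3), and suppose that some $\sigma^1$ is feasible with fewer than $B$ detectors. Zero detectors give rate 0, so $B\ge2$, and $\sigma^1$ is feasible with budget $b_1=B-1$. For this budget, $r^*_{b_1}<\alpha$. Hence $u>1-\alpha>0$, and (A) holds.

Let $T$ be a pure best response to $\sigma^1$. By (2), $U(\sigma^1,T)\ge u\min\{b_2,K\}>0$, so $T\ne\emptyset$ and

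$$r(\sigma^1,T)=1-\frac{U(\sigma^1,T)}{|T|}\le1-u\min\Big\{1,\frac K{b_2}\Big\}.$$

If $b_2\le K$, the right side is $1-u<\alpha$. Suppose instead that $b_2>K$. By Corollary 1, $K\ge\max\{\tau^*,B,(B-1)/\alpha\}$, so (3) forces $b_2<1/(1-\alpha)$. Since $uK\ge1$, the right side is at most $1-1/b_2<\alpha$. Both cases contradict feasibility. ∎

**Proof of Theorem 3.** Let $\Lambda:=\ln\frac1{1-\alpha}$.

*Part 1.* Let $(\sigma^1,z)$ be the current solution, and let $x$ be an optimal fractional cover. Draw $S$ from $\sigma^1$ and, independently, a node $i$ from $x/\tau^*$. The set $S\cup\{i\}$ lies in the next family $\mathcal I$, and it misses each component with probability at most $z(1-1/\tau^*)$.

After $b$ stages, all positionings therefore have at most $b$ nodes, and $z\le\exp(-b/\tau^*)$. The procedure stops with $b\le\lceil\Lambda\tau^*\rceil$. Lemma 1 gives $B\ge\alpha\tau^*$, so $b\le\lceil c(\alpha)B\rceil$. Under (3), $B=b_1^*$ by Proposition 2. The output monitors each component with probability at least $\alpha$, so it is feasible for every $b_2$.

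The program $(M_{\mathcal I})$ has $|\mathcal I|+1$ variables and $|\mathcal E|+1$ constraints other than nonnegativity. At a vertex, at most $|\mathcal E|$ entries of $\sigma^1$ are therefore positive. Each stage thus solves a linear program with entries in $\{0,\pm1\}$ and at most $|\mathcal E||\mathcal V|+1$ variables. There are at most $\lceil\Lambda|\mathcal V|\rceil$ stages, so the running time is polynomial.

*Part 2.* We use the following result of Dinur and Steurer (2014): for every $\varepsilon>0$, it is NP-hard to approximate set cover within a factor $(1-\varepsilon)\ln n$, where $n$ is the size of the instance.

Suppose that an algorithm as in Part 2 exists. We may take $c',d\ge0$. Consider a set cover instance with $N$ elements and optimum $n^*$, viewed as a base model.

Restrict the model to a nonempty set $\mathcal E'$ of components. A uniformly random subset of size $\lceil\alpha n^*\rceil$ of a minimum cover monitors each component with probability at least $\alpha$. Hence the restricted problem has $b_1^*\le\alpha n^*+1$.

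Run the algorithm on the restricted problem with $b_2=1$. Attacking a least monitored component is a best response, so the output monitors every component of $\mathcal E'$ with probability at least $\alpha$. Some listed positioning therefore monitors at least $\alpha|\mathcal E'|$ of these components, using at most $c'\alpha n^*+c'+d$ nodes.

Start from $\mathcal E'=\mathcal E$. Repeatedly select such a positioning and delete the components it monitors. At most $N(1-\alpha)^t$ components remain after $t$ rounds, so there are at most $1+(\ln N)/\Lambda$ rounds. The selected nodes form a set cover of size at most

$$\Big(c'\alpha+\frac{c'+d}{n^*}\Big)\Big(\frac1\Lambda+\frac1{\ln N}\Big)\,n^*\ln N.$$

We have $c'\alpha/\Lambda<1$ and $N\ge n^*$. Thus there are constants $\varepsilon>0$ and $n_0$ such that this size is at most $(1-\varepsilon)n^*\ln N$ whenever $n^*\ge n_0$. Instances with $n^*<n_0$ are solved exactly by enumeration in polynomial time. Since $N$ is at most the size of the instance, it follows that P = NP. ∎
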